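\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}


\newtheorem{Lemma}{\textsc{Lemma}}
\newtheorem{Prop}{\textsc{Proposition}}

\newcommand{\qed}{\hfill $\square$\bigskip}
\newcommand{\pf}{{\noindent\bf Proof.\ \ }}
\newcommand{\claim}[1]{\medskip\noindent$\bullet$\ \emph{#1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{{\langle}}
\newcommand{\ra}{{\rangle}}
\newcommand{\D}{{\Delta}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\be}{{\mathbf e}}

\begin{document}

\title{A perfect locally finite barely transitive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each prime $p$ we construct a perfect locally finite $p$-group which acts faithfully and transitively on an infinite set, while all orbits of its proper subgroups are finite. This answers a question of Hartley. Every proper subgroup is hypercentral, so we also solve Problem 16.5(a) of the Kourovka Notebook. The group is a diagonal subgroup, up to finitary permutations, of an infinitely iterated wreath product.
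\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}.\\
\emph{Primary 20F50, 20B07, Secondary 20F19, 20E08, 20E22}.

\section{Introduction and statement of main results}

A transitive permutation group $G$ on an infinite set is called \emph{barely transitive} if

\smallskip\noindent
(BT)\hskip2cm every orbit of every proper subgroup of $G$ is finite.

\smallskip\noindent
In terms of a point stabilizer $H$, this means that $|X:X\cap H|<\infty$ for all $X<G$. In particular $H$ is \emph{inert}, that is, commensurable with all its conjugates.

The notion is due to Hartley \cite{H2}. It arose from the groups of Heineken and Mohamed \cite{HM}, which are metabelian $p$-groups with trivial centre whose proper subgroups are nilpotent and subnormal. Insoluble relatives of these groups were found by Menegazzo \cite{Me}. In all these examples $G/G'$ is a Pr\"ufer group, and this quotient is what controls the subgroups. Hartley asked \emph{whether a locally finite barely transitive group can be perfect} (see \cite{K1} and the survey \cite{K2}).

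To our knowledge, the results obtained since then are restrictions on a possible example. It cannot be simple (Hartley and Kuzucuo\u{g}lu \cite{HK}), and it must be a $p$-group with insoluble point stabilizer (Belyaev and Kuzucuo\u{g}lu \cite{BK}). Theorem A below shows that examples exist.

\medskip
\noindent\textbf{Corollary A} \emph{For each prime $p$ there is a perfect, locally finite, barely transitive $p$-group.}

\medskip
A related line of work asks how close to nilpotent the proper subgroups of a non-trivial perfect locally finite $p$-group can be. They cannot all be subnormal, by M\"ohres \cite{Mo}, and they cannot all be nilpotent, by Asar \cite{A1}. In Problem 16.5(a) of \cite{Ko}, Asar asks whether they can all be hypercentral. They can, and they can be ascendant at the same time. So neither theorem extends to transfinite series.

\medskip
\noindent\textbf{Corollary B} \emph{For each prime $p$ there is an infinite perfect locally finite $p$-group $G$ such that:\\
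1)\ every proper subgroup of $G$ is hypercentral and residually finite;\\
2)\ $G$ satisfies the normalizer condition, so all its subgroups are ascendant.}

\medskip
Our approach has a loose parallel in the description of inertial endomorphisms of abelian groups by Dardano and Rinauro \cite{DR}. They exploit a finiteness condition on all subgroups by means of two devices. One is a recursion which gathers infinitely many independent finite defects into a single subgroup. The other is a \emph{diagonal} subgroup across two summands on which an endomorphism acts by different scalars: the diagonal and its image then generate a whole summand.

Here similar features appear in the elements of the group. Each permutation in $G$ repeats its own action, on a smaller scale, on infinitely many disjoint finite sets. Each long cycle has a slope in $\F_p$, and the change of scale alters this slope. The presence of two different slopes forces any subgroup with an infinite orbit to be dense in $G$, for the topology of pointwise convergence. On the other hand, the smaller copies disappear in suitable normal sections of $G$. These sections are therefore finitary, and this forces a dense subgroup to be all of $G$.

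Our main result is the following.

\medskip
\noindent\textbf{Theorem A} {\it Let $p$ be a prime. There is a countable locally finite $p$-group $G$ of permutations of an infinite set $\Omega$, which is the union of a chain $1=G_0\le G_1\le\dots$ of normal subgroups, such that:

i)\ $G$ is transitive, and no other subgroup of $G$ has an infinite orbit;

ii)\ each $G_k$ is nilpotent of finite exponent, and $G/G_k$ is not abelian;

iii)\ each proper normal subgroup of $G$ is contained in some $G_k$;

iv)\ each element of $G_k/G_{k-1}$ is centralized by the pointwise stabilizer in $G$ of some finite subset of $\Omega$.}

\medskip
The group $G$ is not finitary. We do not decide whether there is a perfect locally finite minimal non-FC-group (Problem 5.1(b) of \cite{Ko}). By Leinen \cite{L}, that would require a barely transitive group of finitary permutations.

\section{Preliminaries and Terminology}

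Permutations act on the right, and $[x,y]=x^{-1}x^y$. We write $\gamma_3(P)=[P',P]$, and $\Phi(P)$ is the Frattini subgroup of $P$. A permutation is \emph{finitary} if it moves finitely many points. To \emph{fix} a set always means to fix it setwise. Throughout the paper $p$ is a prime and
$$q:=p^3,\qquad s:=p^2,\qquad \Omega:=\{0,1,2,\dots\}.$$

An \emph{$n$-block} is an interval $[iq^n,(i+1)q^n)$ of $\Omega$. We denote the first $n$-block by $\D_n$, and we identify every $n$-block with $\D_n$ by translation. Thus, if $g$ fixes an $n$-block $\D$, the restriction $g|\D$ is regarded as a permutation of $\D_n$.

Let $S_0=1$ and $S_n=S_{n-1}\wr\la\sigma\ra$, where $\sigma$ has order $q$. This is a finite $p$-group acting on $\D_n$. The element
$$g=(g_0,\dots,g_{q-1})\sigma^t$$
carries the $i$-th $(n-1)$-block of $\D_n$ to the $(i+t)$-th one by means of $g_i$, indices being read modulo $q$. We call the $g_i$ the \emph{coordinates} of $g$, and $t\in\Z/q\Z$ the \emph{top} of $g$. If $Y\le S_{n-1}$, then $Y^{\times q}$ is the group of elements with top $0$ and all coordinates in $Y$.

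The \emph{height} of a permutation of $\Omega$ or of $\D_n$ is the least $k$, if there is one, such that it fixes every $k$-block. If $g$ permutes the $1$-blocks, we denote by $\rho(g)$ the permutation it induces on their indices $i$. This gives homomorphisms $\rho:S_n\to S_{n-1}$. For $n\ge2$ the map $\rho$ preserves the top and is applied to each coordinate. It lowers a positive height by exactly one.

We shall use the standard double commutator argument (see for example \cite{G}).

\begin{Lemma}\label{double}
Let $P$ be a permutation group and let $Y\le P$ move only points of a set $\D$. If $x\in P$ and $\D x\cap\D=\emptyset$, then the normal closure of $x$ in $P$ contains $Y'$.
\end{Lemma}

\pf If $y,z\in Y$, then $y^x$ centralizes $Y$. Hence $[[y,x],z]=[y^{-1}y^x,z]=[y^{-1},z]$.\qed

\section{A sequence of \emph{finite} $p$-groups}

In this section we define the groups that $G$ will induce on the blocks. They are given by a recursion of the kind used by Grigorchuk and by Gupta and Sidki (see \cite{G}, \cite{GS}).

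Let $a_0=b_0=u_0=v_0=1$. For $n\ge 1$ define elements of $S_n$ as follows, where the letters on the right have index $n-1$ and $w:=abuv$:
\begin{align*}
a_n&=(1,\dots,1,w)\sigma,\\
b_n&=(b,u,1,v,1,\dots,1),\\
u_n&=(a,1,\dots,1,a^{-1},1,\dots,1)\qquad\mbox{($a^{-1}$ in position $s$)},\\
v_n&=(a^p,1,\dots,1).
\end{align*}
Positions are numbered from $0$. Put
$$P_n:=\la a_n,b_n,u_n,v_n\ra .$$
We omit the indices of the generators when they are clear. The coordinates of any element of $P_n$ lie in $P_{n-1}$. By induction $\rho$ maps the four generators of $P_n$ to the corresponding generators of $P_{n-1}$. Note that $P_1=\la\sigma\ra$.

Let $P_n^0$ be the subgroup of elements of $P_n$ with top $0$. By Schreier's lemma it is generated by
\begin{equation}\label{gens}
a^q=(w,\dots,w)\qquad\mbox{and}\qquad b^{a^i},\ u^{a^i},\ v^{a^i}\quad(0\le i<q).
\end{equation}
The element $a$ acts on $P_n^0$ by the rule
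\begin{equation}\label{shift}
(y_0,\dots,y_{q-1})^a=(y_{q-1}^w,y_0,\dots,y_{q-2}).
\end{equation}

\begin{Prop}\label{branch} For all $n\ge1$ we have:\\
1)\ $(P_{n-1}')^{\times q}\le P_n'$;\\
2)\ $\gamma_3(P_{n-1})^{\times q}\le P_n''$.\\
Moreover:\\
3)\ there is an integer $r\ge0$ such that, for all $n\ge r$, each element of $P_n$ of height at most $n-r$ lies in $\gamma_3(P_n)$.
\end{Prop}

\pf (1) The elements $u^{a^3}$, $b^{a^3}$, $b^{a^2}$, $b$ of $P_n^0$ have $a$, $b$, $u$, $v$, respectively, in position $3$. Their coordinates are trivial outside the respective sets of positions
$$\{3,s+3\},\qquad \{3,4,6\},\qquad \{2,3,5\},\qquad \{0,1,3\}.$$
Since $7\le s+3<q$, any two of these sets meet only in $3$. So $P_n'$ contains the commutator of any two generators of $P_{n-1}$, placed in position $3$ alone. As $P_n^0$ projects onto $P_{n-1}$ in this position, $P_n'$ contains all of $P_{n-1}'$ placed there. Now apply (\ref{shift}).

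\medskip
(2) By the above and (\ref{shift}), the projections of $P_n'$ to the $q$ positions are all equal to one normal subgroup of $P_{n-1}$. The commutator $[b,a]$ has $b^{-1},u,v$ in positions $0,2,4$, and $[u,a]$ has $a^{-1}$ in position $0$. So this subgroup is $P_{n-1}$. Hence $P_n''\ge[(P_{n-1}')^{\times q},P_n']=\gamma_3(P_{n-1})^{\times q}$.

\medskip
(3) We show by induction that \emph{the exponent of $P_n/P_n'$ divides $q$}. Let $n\ge1$ and put $D:=(P_{n-1}')^{\times q}\le P_n'$. By the inductive hypothesis, $b^q$ and $v^s$ lie in $D$. The product $\prod_{l=0}^{p-1}u^{a^{sl}}$ lies in $D$ as well, so $u^p\in P_n'$.

It remains to treat $a$. The element
$$z:=v\prod_{l=0}^{p-2}\bigl(u^{a^{sl}}\bigr)^{-(p-1-l)}$$
has $a$ in the positions divisible by $s$ and $1$ elsewhere. Therefore $\prod_{i=0}^{s-1}z^{a^i}=(a,\dots,a)$. Each coordinate of $\prod_{i=0}^{q-1}b^{a^i}$ is congruent to $buv$ modulo $P_{n-1}'$. It follows that
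$$a^q\equiv\prod_{i=0}^{s-1}z^{a^i}\ \prod_{i=0}^{q-1}b^{a^i}\pmod D,$$
and so $a^q\equiv z^sb^q$ modulo $P_n'$. Since $z\in\la u,v\ra P_n'$, we have $z^s\in P_n'$. Thus $a^q\in P_n'$, which completes the induction.

As $P_n$ has four generators, we get $|P_n:\gamma_3(P_n)|\le q^{10}$. These indices do not decrease with $n$, so they are constant for $n\ge r$, say. For such $n$ the kernel of $\rho^{n-r}:P_n\to P_r$ lies in $\gamma_3(P_n)$. This kernel consists of the elements of height at most $n-r$.\qed

By repeated use of part (1), if $\D\subseteq\D_n$ is an $m$-block, then \emph{$P_n'$ contains the group $P_m'$ acting on $\D$ alone}.

\medskip
Next we study cycles. Let $V$ be the vector space over $\F_p$ with basis $\ba,\bb,\bu,\bv$, and let $\be:=\bb+\bu+\bv$. We call $\xi\in V$ a \emph{type} of $g\in P_n$ if the obvious epimorphism $V\to P_n/\Phi(P_n)$ maps $\xi$ to $g\Phi(P_n)$. Equivalently, $g$ is the value of a word in $a,b,u,v$ whose exponent sums modulo $p$ are the coefficients of $\xi$. We do not need types to be unique.

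Conjugate elements have the same types, and a type of $g$ is a type of $\rho(g)$. For $n\ge1$ let $\chi(g)\in\F_p$ be the top of $g$ modulo $p$. This is the coefficient of $\ba$ in any type of $g$.

\begin{Prop}\label{cycles} Let $g\in P_n$, where $n\ge1$.\\
1)\ Suppose $g$ has a type $\alpha\ba+\beta\bb+\gamma\bu+\delta\bv$ with $\alpha\ne0$. Then $g$ is a single cycle on $\D_n$. For $1\le j\le n$, the restriction of $g^{q^j}$ to any $(n-j)$-block has the type
$$\alpha\ba+(j\alpha+\beta)\be.$$
2)\ Suppose $n\ge2$ and the top of $g$ has order $q'>1$. Then each coordinate of $g^{q'}$ has non-zero $\chi$, and so is a single cycle on $\D_{n-1}$.\\
3)\ Suppose $g$ has top $0$ and type $\be$. Then $\ba$, $\be$ and the types of the coordinates of $g$ together span $V$.
\end{Prop}

\noindent Parts (1) and (2) give a form of the cyclic-block property, studied by Asar \cite{A2} for finitary groups. The number $j+\beta/\alpha$ is the slope mentioned in the introduction.

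\medskip
\pf (1) Taking the product of all coordinates is a homomorphism $P_n\to P_{n-1}/\Phi(P_{n-1})$. On types it is given by the linear map $T$ with
$$T\ba=\ba+\be,\qquad T\bb=\be,\qquad T\bu=T\bv=0.$$
Let $\xi$ be the given type. As the top of $g$ generates $\Z/q\Z$, each coordinate of $g^q$ is the product of all coordinates of $g$ in some order. So it has the type $T\xi=\alpha\ba+(\alpha+\beta)\be$. Since $T\be=\be$, both assertions follow by induction.

\medskip
(2) If $y=(y_0,\dots,y_{q-1})\in P_n^0$, then
$$\sum_{l=0}^{p-1}\chi(y_{i+sl})=0\qquad\mbox{for each }i,$$
because this holds for the generators (\ref{gens}). Write $g^{q'/p}=ya^{sj}$, where $y\in P_n^0$ and $p\nmid j$. Then
$$g^{q'}=y\,y^{a^{-sj}}\cdots y^{a^{-sj(p-1)}}\,a^{qj}.$$
By (\ref{shift}), the value of $\chi$ on the $i$-th coordinate of this element is $\sum_{l=0}^{p-1}\chi(y_{i+sjl})+j\chi(w)=j\ne0$.

\medskip
(3) Represent $g$ by a word with exponent sums $\be$ modulo $p$. The exponent sum of $a$ is divisible by $q$, since $g$ has top $0$. So, in the free group, the word can be rewritten in the generators (\ref{gens}). Let $f_i\in\F_p$ be the exponent sum of $b^{a^i}$ in the rewritten word. Then $\sum_i f_i=1$, and the $i$-th coordinate of $g$ has a type congruent to
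$$f_i\bb+f_{i-1}\bu+f_{i-3}\bv$$
modulo $\la\ba,\be\ra$. Let $\lambda$ be a linear form on $V$ which vanishes on $\ba$, on $\be$ and on these vectors. In the local ring $\F_p[Z]/(Z^q-1)$ we have
$$\Bigl(\sum_i f_iZ^i\Bigr)\bigl(\lambda(\bb)+\lambda(\bu)Z+\lambda(\bv)Z^3\bigr)=0.$$
The first factor is a unit, because its value at $Z=1$ is $1$. As $q>3$, we get $\lambda=0$.\qed

\section{A \emph{diagonal} group and its subgroups}

Let $B$ be the group of permutations $g$ of $\Omega$ which have finite height and satisfy $g|\D_n\in P_n$ for all large $n$. For every $n$, an element of $B$ permutes the $n$-blocks, and it carries each of them to its image by means of an element of $P_n$.

The map $\rho$ is an endomorphism of $B$. The kernel $B_k$ of $\rho^k$ consists of the elements of height at most $k$. It embeds in a cartesian power of the finite $p$-group $P_k$, so it is a nilpotent $p$-group of finite exponent. Hence $B=\bigcup_kB_k$ is a locally finite $p$-group.

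With $r$ as in Proposition \ref{branch}, we choose once and for all an integer $d$ such that
$$d\ge r+3\qquad\mbox{and}\qquad p\nmid d.$$
For $n\ge1$ consider the $n$-block
$$E_n:=[q^{n+d},\,q^{n+d}+q^n)\ \subseteq\ \D_{n+d+1}\setminus\D_{n+d}.$$
We define $G$ to be the set of all $g\in B$ such that:

\medskip\noindent
(D1)\hskip1cm $g$ moves only finitely many points outside $\bigcup_nE_n$;

\smallskip\noindent
(D2)\hskip1cm $g|E_n=\rho^d(g|\D_{n+d})$ for all large $n$.

\medskip\noindent
For $n\ge k$ both sides of (D2) are homomorphisms $B_k\to P_n$. So $G$ is a subgroup of $B$. Put $G_k:=G\cap B_k$.

\begin{Prop}\label{diag} 1)\ If $g\in G_k$, $j\ge0$ and $j\ge k-d$, then $\rho^j(g)$ is finitary.\\
2)\ The $G$-orbit of $0$ is infinite.
\end{Prop}

\pf (1) By (D2), $g|E_n$ has height at most $j$ for all large $n$. Together with (D1), this shows that $g$ moves only finitely many $j$-blocks.

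\medskip
(2) Let $k\ge1$ and $f:=[u,a]\in P_{k+1}'$. This element has top $0$, and it has $a^{-1}$ in position $0$. So it has height $k$ and moves $0$ out of $\D_{k-1}$.

Let $g$ act as $f$ on $\D_{k+1}$, and trivially outside $\D_{k+1}\cup\bigcup_{n>k}E_n$. For $n=k+1,k+2,\dots$ in turn, put $g|E_n:=\rho^d(g|\D_{n+d})$. This makes sense, since $\D_{n+d}$ meets only the blocks $E_m$ with $m<n$.

By Proposition \ref{branch}.(1) we have $g|\D_{k+1+d}\in P_{k+1+d}'$. Suppose that $n>k$ and that $g|\D_{n+d}$ lies in $P_{n+d}'$ and has height $k$. Then $g|E_n$ lies in $P_n'$ and has smaller height. By Proposition \ref{branch}.(1) again, $g|\D_{n+d+1}$ lies in $P_{n+d+1}'$ and has height $k$. By induction $g\in B$, and (D1) and (D2) hold by construction. Thus $G$ moves $0$ out of $\D_{k-1}$ for every $k$.\qed

The next statement is where the two slopes are used.

\begin{Prop}\label{dense} Let $X$ be a subgroup of $G$ with an infinite orbit. Then:\\
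1)\ $X$ is transitive and contains elements of every height;\\
2)\ for each $n$, the stabilizer of $\D_n$ in $X$ induces the whole group $P_n$ on $\D_n$.
\end{Prop}

\pf We split the argument into four claims.

\claim{$X$ is transitive.} Let $\omega$ be a point with infinite orbit, and let $m\ge1$. Some $x\in X$ moves $\omega$ out of its $m$-block. Let $n>m$ be least such that $x$ fixes the $n$-block of $\omega$. The restriction of $x$ to this block has non-zero top. By Proposition \ref{cycles}.(2), a power of $x$ acts as a single cycle on the $(n-1)$-block of $\omega$. So the orbit of $\omega$ contains its $m$-block. As $m$ is arbitrary, the orbit is $\Omega$.

Taking $\omega=0$, we also see that for arbitrarily large $m$ some $x\in X$ fixes $\D_m$ and has $\chi(x|\D_m)\ne0$.

\claim{$X$ contains elements of every height.} The heights of the elements of $X$ are unbounded. Let $x\in X$ have height $k\ge2$. Let $q'$ be the largest order of the top of a restriction of $x$ to a $k$-block. Then $x^{q'}$ fixes every $(k-1)$-block. By Proposition \ref{cycles}.(2), its height is exactly $k-1$.

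\medskip
For (2), let $Q_n\le P_n$ be the group induced on $\D_n$ by its stabilizer in $X$. Let $U_n$ be the subspace of $V$ formed by all types of elements of $Q_n$. Then:

\smallskip\noindent
$(*)$\quad if $x\in X$ fixes an $n$-block $\D$, every type of $x|\D$ lies in $U_n$.

\smallskip\noindent
Indeed, some $y\in X$ maps $\D$ to $\D_n$, and $x^y|\D_n$ is conjugate to $x|\D$ in $P_n$.

\claim{For each $n$, the subspace $U_n$ contains $\ba$ and $\be$.} Choose $m>n+d$ and $x\in X$ which fixes $\D_m$ and has $\chi(x|\D_m)\ne0$. Let $\xi$ be a type of $x|\D_m$, and let $\alpha\ne0$ and $\beta$ be its coefficients at $\ba$ and $\bb$. By (D2), for large $N$ the element $x$ fixes the first $(m-d)$-block of $E_N$ and acts on it as $\rho^d(x|\D_m)$. This restriction has the type $\xi$ too.

Apply Proposition \ref{cycles}.(1) to both restrictions. By $(*)$, the subspace $U_n$ contains
$$\alpha\ba+\bigl((m-n)\alpha+\beta\bigr)\be\qquad\mbox{and}\qquad\alpha\ba+\bigl((m-d-n)\alpha+\beta\bigr)\be .$$
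Their difference is $d\alpha\be$, which is non-zero because $p\nmid d$. The claim follows.

\claim{For each $n$ we have $Q_n=P_n$.} By the previous claim, $Q_{n+1}$ contains elements $y$ and $z$ of types $\be$ and $\ba$. The top of $y$ is divisible by $p$, while the top of $z$ generates $\Z/q\Z$. Multiplying $y$ by a power of $z^p$ does not change its types, so we may assume that $y$ has top $0$. By $(*)$, all types of the coordinates of $y$ lie in $U_n$. Proposition \ref{cycles}.(3) now gives $U_n=V$. Hence $Q_n\Phi(P_n)=P_n$, that is, $Q_n=P_n$.\qed

\section{Proofs of the main results}

\noindent\textbf{Proof of Theorem A}. Let $G$ and $G_k$ be as in Section 4. We know that $G$ is a locally finite $p$-group, and that it is the union of the normal subgroups $G_k$, which are nilpotent of finite exponent. It is transitive by Propositions \ref{diag}.(2) and \ref{dense}.(1).

Let $L$ be the group of finitary elements of $B_1$. By Proposition \ref{diag}.(1), for each $k\ge1$ the map $\rho^{k-1}$ embeds $G_k/G_{k-1}$ in $L$. In particular $G$ is countable.

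\claim{If $X\le G$ has an infinite orbit, then $L\le\rho^j(X)$ for each $j\ge0$.} Write bars for images under $\rho^j$. By Proposition \ref{dense}, the group $\bar X$ is transitive, and the stabilizer of $\D_n$ in $\bar X$ induces $P_n$ on $\D_n$ for each $n$.

Choose $x\in X$ of height $j+d$. Then $\bar x$ has height $d$, so it moves some $(d-1)$-block $\D$. By Proposition \ref{diag}.(1), $\bar x$ is finitary. Take $n$ such that $\D_n$ contains the support of $\bar x$, and let $P_n$ act trivially outside $\D_n$. The conjugate of $\bar x$ by an element which fixes $\D_n$ depends only on the restriction of that element to $\D_n$. Hence $\bar X$ contains the normal closure of $\bar x$ in $P_n$.

Now $P_n$ contains $P_{d-1}'$ acting on $\D$ alone. By Lemma \ref{double}, $\bar X$ contains $P_{d-1}''$ acting on $\D$ alone. By Proposition \ref{branch}.(2), it contains $\gamma_3(P_{d-2})$ acting on one $(d-2)$-block alone. Conjugating by elements of the transitive group $\bar X\le B$, we get the same for every $(d-2)$-block.

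An element of $L$ is the product of its restrictions to finitely many $(d-2)$-blocks. Each restriction is an element of $P_{d-2}$ of height at most $1\le d-2-r$. So it lies in $\gamma_3(P_{d-2})$, by Proposition \ref{branch}.(3). Thus $L\le\bar X$.

\claim{Statement (i) holds.} Let $X\le G$ have an infinite orbit. By the previous claim, $\rho^{k-1}(G_k)\le L\le\rho^{k-1}(X)$. So $G_k\le XG_{k-1}$ for all $k\ge1$. Since $G_0=1$, induction gives $G_k\le X$ for all $k$. Hence $X=G$.

\claim{Statements (ii) and (iii) hold.} The group $G/G_k\simeq\rho^k(G)$ has a subgroup inducing $P_2$ on $\D_2$. As $[u_2,a_2]\ne1$, it is not abelian.

Let $N$ be a proper normal subgroup of $G$. Its orbits are finite by (i), and they all have the same length because $G$ is transitive. By Proposition \ref{cycles}.(2), an element of height $k\ge2$ has a cycle of length at least $q^{k-1}$. So the heights of the elements of $N$ are bounded.

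\claim{Statement (iv) holds.} Let $g\in G_k$, where $k\ge1$. Only finitely many $k$-blocks contain a $(k-1)$-block moved by $g$. Choose a point in each of them, and let $h\in G$ fix these points. Then $\rho^{k-1}(h)$ fixes each $1$-block on which $\rho^{k-1}(g)$ is non-trivial. On such a block both act as elements of the cyclic group $P_1$. So they commute, that is, $[g,h]\in G_{k-1}$.\qed

\noindent\textbf{Proof of Corollary A}. Let $G$ be as in Theorem A. It is barely transitive by (i). By (ii), the subgroup $G'$ is contained in no $G_k$. So $G'=G$ by (iii).\qed

\noindent\textbf{Proof of Corollary B}. Take the same perfect group $G$, and let $X<G$. All orbits of $X$ are finite, so $X$ is residually finite. For the same reason, the pointwise stabilizer in $X$ of a finite set has finite index in $X$. By (iv), each element of $G_k/G_{k-1}$ has finitely many conjugates under $X$.

To prove that $X$ is hypercentral, we show that each non-trivial quotient $X/N$ has non-trivial centre. Let $k$ be least such that $X\cap G_k\not\le N$, and pick $x\in(X\cap G_k)\setminus N$. Since $X\cap G_{k-1}\le N$, the element $xN$ has finitely many conjugates in $X/N$. They generate a non-trivial finite normal $p$-subgroup, on which $X/N$ acts as a finite $p$-group. So this subgroup contains a non-trivial central element of $X/N$. This proves (1).

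For (2), choose $k$ such that $G_k\not\le X$. The normal subgroup $G_k$ has finite orbits, and so does $X$. Hence $XG_k$ has finite orbits and is a proper subgroup of $G$. By (1) it is hypercentral, so its proper subgroup $X$ is not self-normalizing.\qed

\end{document}
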